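\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\El}{\mathrm{E}}
\newcommand{\La}{\Lambda}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Coul}{\mathsf{Coul}}
\newcommand{\Wass}{\mathsf{Wass}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\pC}{\texttt{Coul}}
\newcommand{\pW}{\texttt{Wass}_2}
\newcommand{\HU}{\texttt{HU}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Coulomb energy controls Wasserstein distance to Lebesgue: a proof by a killed flow}
\author{Claude}
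\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huesmann and Lebl\'e proved that a stationary point process with finite regularized Coulomb energy lies at finite $2$-Wasserstein distance from the Lebesgue measure. We give a one-page proof, in which the Lebesgue measure moves along the mollified electric field and is stopped at a rate equal to the local density of points. The argument works directly in infinite volume and needs no screening. It covers every dimension $d\ge2$ and every exponent $p\in[1,\infty)$, with an explicit constant. We also give short proofs of the three companion theorems of their paper.
\end{abstract}

\section{Introduction}
\subsection{Setting and main results}
Throughout, $d\ge2$ and $\X$ is a stationary point process of intensity $1$ in $\R^d$, viewed as a counting measure. Huesmann and Lebl\'e \cite{HL} compare the following properties. The first two are defined precisely in Sections \ref{sec:defW} and \ref{sec:defC}.
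\begin{description}
\item[($\pW$)] The transport distance per unit volume $\Wass_2(\X,\Leb)$ is finite.
\item[($\pC$)] The regularized energy $\Coul_\eta(\X)$ is finite for some $\eta\in(0,1]$. That is, $\X$ has a stationary electric field $\El$ whose truncation $\El_\eta$ has a finite second moment.
\item[($\HU$)] The ratio $\sigma(r):=\Var[\X(B_r)]/|B_r|$ tends to $0$ as $r\to\infty$. If in addition $\sum_{n\ge0}\sigma(2^n)<\infty$, one writes $\HU_\star$.
\end{description}

\subsubsection*{The Coulomb--Wasserstein inequality}
The purpose of this note is a direct proof of their main theorem, in the following form.

\begin{theorem}[$\pC\implies\pW$]\label{th:main}
Let $p\in[1,\infty)$ and $\eta\in(0,1]$. Every stationary electric field $\El$ compatible with $\X$ satisfies
\begin{equation}\label{eq:main}
\Wass_p(\X,\Leb)\le \frac{p}{c_d}\,\|\El_\eta\|_p+\eta .
\end{equation}
In particular,
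\begin{equation}\label{eq:main2}
\Wass_2^2(\X,\Leb)\le 8c_d^{-2}\,\Coul_1(\X)+2 .
\end{equation}
\end{theorem}

Inequality \eqref{eq:main2} is \cite[Thm.~1]{HL} with explicit constants. An $L^p$ version is anticipated, but not proved, in the introduction of \cite{HL}.

Here is the idea. After mollification, the field becomes a smooth $v$ with $\dv v=1-m$, where $m$ is the smeared point process. Start particles with density $1$, move them with velocity $v$, and kill them at rate $m$. The killing exactly compensates the compression caused by $-m$, so the survivors at time $t$ have constant density $e^{-t}$. The mass deposited at $y$ is therefore $\int_0^\infty e^{-t}m(y)\,dt=m(y)$. The distance travelled is at most $\int_0^\infty e^{-t/p}\|v\|_p\,dt=p\|v\|_p$ in $L^p$. One must check that no mass escapes to infinity, and the same estimate does this.

\subsubsection*{The companion theorems}
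The other three theorems of \cite{HL}, whose numbering we keep, can also be proved briefly. They play no role in the proof of Theorem \ref{th:main}.

\begin{theorem}[Counter-examples]\label{th:counter}
For $d=2$, some process satisfies $\pW$ but not $\pC$, and some process satisfies $\HU$ but has $\Wass_1(\X,\Leb)=\infty$.
\end{theorem}

\begin{theorem}[Converse under a density bound]\label{th:density}
If $\bar\rho\ge1$ and $\sup_x\X(B_1(x))\le\bar\rho$ almost surely, then $\Coul_1(\X)\le C\bar\rho\,(\Wass_2^2(\X,\Leb)+1)$.
\end{theorem}

\begin{theorem}[$\HU_\star\iff\pC$]\label{th:HU}
For $d=2$, the properties $\HU_\star$ and $\pC$ are equivalent. With $\Sigma:=\sum_{n\ge0}\sigma(2^n)$, we have for every $\eta\in(0,1]$
\[
\Coul_\eta(\X)\le C_\eta(\Sigma+1),\qquad \Sigma\le C(\Coul_\eta(\X)+1).
\]
\end{theorem}

\subsection{Stationary couplings and Wasserstein distance}\label{sec:defW}
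Let $\La_n=[-n/2,n/2)^d$ and $\La=\La_1$. As in \cite{HL,EHJM},
\begin{equation}\label{eq:defW}
\Wass_p^p(\X,\Leb):=\E\Big[\inf_q\,\limsup_{n\to\infty}\frac1{n^d}\int_{\La_n\times\R^d}|x-y|^p\,dq\Big],
\end{equation}
where $q$ ranges over measures on $\R^d\times\R^d$ with marginals $\X$ and $\Leb$.

A random measure $\pi$ on $\R^d\times\R^d$ is \emph{stationary} if its law is invariant under diagonal translations. It then obeys the \emph{mass transport principle}
\begin{equation}\label{eq:MTP}
\E\,\pi(\La\times\R^d)=\E\,\pi(\R^d\times\La),
\end{equation}
obtained by summing $\E\,\pi(\La\times(\La+k))=\E\,\pi((\La-k)\times\La)$ over $k\in\Z^d$. Set
\[
\cost_p(\pi):=\E\int_{\La\times\R^d}|x-y|^p\,d\pi .
\]
By \eqref{eq:MTP}, this is unchanged when the two coordinates are exchanged. If $\pi$ is a stationary coupling of $\X$ and $\Leb$ with finite cost, the spatial ergodic theorem \cite[Ch.~12]{DVJ} shows that the averages in \eqref{eq:defW}, for $q=\pi$, converge almost surely and in $L^1$. Hence
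\begin{equation}\label{eq:Wcost}
\Wass_p^p(\X,\Leb)\le\cost_p(\pi).
\end{equation}
Conversely, the infimum of the right-hand side over stationary couplings equals the left-hand side \cite[Prop.~1.2]{EHJM}. We use this converse only for Theorem \ref{th:density}.

\subsection{Regularized Coulomb energy}\label{sec:defC}
For a stationary field $f$, write $\|f\|_p^p:=\E\int_\La|f|^p$. This equals $\E|f(0)|^p$ when $f$ is continuous. Fix a bounded radial probability density $\chi$ supported in $B_1$, and put $\chi_\eta:=\eta^{-d}\chi(\cdot/\eta)$ and $\X_\eta:=\chi_\eta*\X$.

A locally integrable vector field $\El$ is \emph{compatible} with $\X$ if $-\dv\El=c_d(\X-1)$ in the sense of distributions. Here $c_d$ is the Coulomb constant, with $c_2=2\pi$. Let $\mathsf f_\eta$ be the radial solution of $-\Delta\mathsf f_\eta=c_d(\chi_\eta-\delta_0)$ that vanishes outside $B_\eta$. The truncated field and the regularized energy are
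\[
\El_\eta:=\El+\sum_{x\in\X}\nabla\mathsf f_\eta(\cdot-x),\qquad
\Coul_\eta(\X):=\inf_{\El}\|\El_\eta\|_2^2,
\]
the infimum being over stationary compatible fields. The field $V=\El_\eta/c_d$ satisfies $\dv V=1-\X_\eta$, and the truncation can be undone by subtracting the same sum. Thus
\begin{equation}\label{eq:CoulV}
\Coul_\eta(\X)=c_d^2\inf\big\{\|V\|_2^2:\ (\X,V)\text{ stationary},\ \dv V=1-\X_\eta\big\}.
\end{equation}

\subsection{Connection with earlier work}
\subsubsection*{Proofs through finite volume}
The proof of \eqref{eq:main2} in \cite{HL} has four stages. The configuration and its field are modified near the boundary of a large box by the screening theorem \cite[Prop.~6.1]{PS}. A finite-volume $W_2$--$H^{-1}$ inequality is applied in the box, through the Benamou--Brenier formula. Independent copies of the box are tiled and randomly shifted. Finally, lower semicontinuity of $\Wass_2$ is used to pass to the limit. None of these stages is needed below.

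The bounds of \cite{LY,BDG}, which hold under stronger assumptions on correlations or number variances, also start from finite boxes; see \cite[Sec.~4.2]{LR1} for a survey. A Benamou--Brenier theory for stationary random measures is developed in \cite{HM}, and we do not use it. For a recent application of \cite{HL} to the planar Coulomb gas, see \cite{LR2}.

\subsubsection*{Transport along a vector field}
Transporting mass along a field of prescribed divergence goes back to Moser and to Dacorogna--Moser \cite{DM}. For point processes it is the principle of gravitational allocation, proposed by Sodin and Tsirelson and carried out in \cite{NSV,CPPR}. The closest precedent for our argument is due to Holden, Peres and Zhai \cite{HPZ}. On the sphere, they deduce from Liouville's theorem that the time to absorption is exponential, and that the mean path length is proportional to the mean force. This is a finite-volume form of the case $p=1$. The constant $p$ is the one in the finite-volume inequalities of Peyre \cite{Pe} (for $p=2$) and Ledoux \cite{Le}. A counterpart for $p=\infty$ is in \cite{ST}.

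Our contribution is to replace absorption at the singularities by killing at a finite rate, and to combine this with \eqref{eq:MTP}. The argument then applies to any stationary truncated field, gradient or not, under a single moment assumption.

\subsection{Notation and plan}
$B_r(x)$ is the closed ball of centre $x$ and radius $r$, and $B_r=B_r(0)$. We identify a density with the measure it defines. The constants $c,C>0$ depend only on $d$ and $\chi$, and $C_\eta$ may also depend on $\eta$. Section \ref{sec:main} proves Theorem \ref{th:main}. Sections \ref{sec:density}, \ref{sec:HU} and \ref{sec:counter} prove Theorems \ref{th:density}, \ref{th:HU} and \ref{th:counter} respectively.

\section{From an electric field to a coupling}\label{sec:main}
\subsection{The killed flow}
\begin{proposition}\label{prop:flow}
Let $p\in[1,\infty)$. Let $v$ be a stationary smooth vector field with $\|v\|_p<\infty$ and $m:=1-\dv v\ge0$. There is a coupling $\pi$ of $\Leb$ and $m$, depending measurably and translation-equivariantly on $v$, such that $\cost_p(\pi)^{1/p}\le p\|v\|_p$.
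\end{proposition}

\begin{proof}
Let $\Phi_t(x)$, $0\le t<\zeta(x)$, be the maximal solution of $\dot\Phi_t=v(\Phi_t)$ with $\Phi_0(x)=x$. The lifetime $\zeta(x)$ may be finite. Put
\[
w_t(x):=\exp\Big(-\int_0^t m(\Phi_s(x))\,ds\Big)\quad\text{for }t<\zeta(x).
\]
For $t\ge\zeta(x)$, we set $w_t(x)$, and any product containing it, equal to $0$. These objects are measurable and equivariant functions of $v$.

\paragraph{Step 1. The density of survivors.}
The map $\Phi_t$ is a diffeomorphism from the open set $\{\zeta>t\}$ onto its image. By Liouville's formula, its Jacobian is $\exp\int_0^t\dv v(\Phi_s)\,ds=e^tw_t$. Changing variables gives, for every Borel $f\ge0$,
\begin{equation}\label{eq:Liouville}
\int w_t(x)f(\Phi_t(x))\,dx\le e^{-t}\int f(y)\,dy .
\end{equation}
Let $g$ be either $1$ or $|v|^p$. Apply \eqref{eq:MTP} to the measure $w_t(x)g(y)\,\delta_{\Phi_t(x)}(dy)\,dx$, and then \eqref{eq:Liouville} with $f=g\mathbf 1_\La$. This gives
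\begin{equation}\label{eq:key}
\E\big[w_t(0)\,g(\Phi_t(0))\big]\le e^{-t}\,\E[g(0)].
\end{equation}

\paragraph{Step 2. The length of a trajectory.}
Let $\xi$ be an exponential variable of mean $1$, independent of $v$, and set
\[
\tau:=\sup\Big\{t<\zeta(0):\ \int_0^t m(\Phi_s(0))\,ds<\xi\Big\}.
\]
Then $\P(\tau>t\mid v)=w_t(0)$. By \eqref{eq:key} with $g=1$, we have $\P(\tau>t)\le e^{-t}$, so $\tau<\infty$ almost surely. By Minkowski's integral inequality and \eqref{eq:key} with $g=|v|^p$, the length $\ell:=\int_0^\tau|v(\Phi_t(0))|\,dt$ satisfies
\begin{equation}\label{eq:length}
\E[\ell^p]^{1/p}\le\int_0^\infty\E\big[w_t(0)\,|v(\Phi_t(0))|^p\big]^{1/p}dt
\le\int_0^\infty e^{-t/p}\|v\|_p\,dt=p\|v\|_p .
\end{equation}
So the trajectory up to time $\tau$ has finite duration and finite length. A maximal solution with finite lifetime is unbounded, hence $\tau<\zeta(0)$ almost surely. Given $v$, the time $\tau$ therefore has the \emph{probability} density $-\partial_tw_t(0)=w_t(0)\,m(\Phi_t(0))$ on $(0,\zeta(0))$.

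\paragraph{Step 3. The coupling.}
Define
\[
\pi(dx,dy):=\Big(\int_0^\infty w_t(x)\,m(\Phi_t(x))\,\delta_{\Phi_t(x)}(dy)\,dt\Big)\,dx .
\]
By Step 2, stationarity and Fubini's theorem, the measure in brackets has mass $1$ for almost every $x$, almost surely. So the first marginal of $\pi$ is $\Leb$. Moreover $\cost_p(\pi)=\E|\Phi_\tau(0)|^p\le\E[\ell^p]$, which \eqref{eq:length} bounds as required.

By \eqref{eq:Liouville}, the second marginal $\pi_2$ satisfies, for every Borel $f\ge0$,
\[
\int f\,d\pi_2\le\int_0^\infty e^{-t}\,dt\int fm=\int fm .
\]
By \eqref{eq:MTP}, $\pi_2$ has intensity $1$. So does $m$, because $\E\int\psi\,(m-1)=\E[v(0)]\cdot\int\nabla\psi=0$ for $\psi\in C_c^\infty$. The stationary measure $m-\pi_2$ is thus nonnegative with intensity $0$, and $\pi_2=m$ almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Assume $\|\El_\eta\|_p<\infty$. Let $\phi$ be a smooth probability density supported in $B_\eps$, and put $v:=c_d^{-1}\phi*\El_\eta$ and $\kappa:=\phi*\chi_\eta$. Then $v$ is smooth and stationary, $\|v\|_p\le c_d^{-1}\|\El_\eta\|_p$ by Jensen's inequality, and $m=1-\dv v=\kappa*\X\ge0$.

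Take the coupling of Proposition \ref{prop:flow}, and send the mass that arrives at $y$ on to the points of $\X$ with the probability kernel $\kappa(y-z)\X(dz)/m(y)$. This kernel carries $m$ to $\X$ and moves mass by at most $\eta+\eps$. We obtain a stationary coupling of $\Leb$ and $\X$, so \eqref{eq:Wcost} and Minkowski's inequality give
\[
\Wass_p(\X,\Leb)\le p\,c_d^{-1}\|\El_\eta\|_p+\eta+\eps .
\]
Letting $\eps\to0$ proves \eqref{eq:main}. For \eqref{eq:main2}, take $p=2$ and $\eta=1$, square, and take the infimum over $\El$. \qed

\section{From a coupling to an electric field: proof of Theorem \ref{th:density}}\label{sec:density}
The finite-volume model for this theorem is Loeper's inequality \cite{Lo}, which \cite{HL} transfers to infinite volume by a screening construction for transport. We instead superpose dipole fields. The dipole is the kernel of a classical potential estimate \cite[Lemma 7.16]{GT}, and Step 2 uses the ordering trick of Kolmogorov and Seliverstov.

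Start from a stationary coupling of $\Leb$ and $\X$ with finite cost, and smear its second coordinate with $\chi$. This gives a stationary coupling $\pi$ of $\Leb$ and $\X_1$, and increases $\cost_2^{1/2}$ by at most $1$. Both marginals of $\pi$ have density at most $C\bar\rho$. By \eqref{eq:CoulV} and the converse to \eqref{eq:Wcost}, it suffices to construct a stationary $V$ with $\dv V=1-\X_1$ and $\|V\|_2^2\le C\bar\rho\,\cost_2(\pi)$.

\paragraph{Step 1. Dipoles.}
Let $K_r(z):=|z|^{1-d}\mathbf 1_{|z|\le r}$, so that $\int K_r=Cr$. For $x\ne y$, let $r=|x-y|$ and let $\beta$ be the uniform probability density on the ball with diameter $[x,y]$. Put $F_{x,x}:=0$ and
\[
F_{x,y}(z):=(z-x)\int_0^1\beta\Big(x+\frac{z-x}{t}\Big)\frac{dt}{t^{d+1}} .
\]
The substitution $z=x+t(b-x)$ gives $\int\nabla f\cdot F_{x,y}=\int f\beta-f(x)$ for $f\in C_c^\infty$. In other words, $\dv F_{x,y}=\delta_x-\beta$. The integrand defining $F_{x,y}$ vanishes unless $t\ge|z-x|/r$, and $\beta\le Cr^{-d}$. Hence $|F_{x,y}(z)|\le CK_r(z-x)$.

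\paragraph{Step 2. Superposition.}
Let $A(z):=\int K_r(z-x)\,d\pi(x,y)$, still with $r=|x-y|$. Write $A(z)^2$ as a double integral. By symmetry, we may keep only the pairs with $r'\le r$, at the price of a factor $2$. For these pairs $K_{r'}\le K_r$, so
\[
A(z)^2\le2\int K_r(z-x)\Big(\int K_r(z-x')\,d\pi(x',y')\Big)d\pi(x,y)
\le C\bar\rho\int rK_r(z-x)\,d\pi(x,y).
\]
Applying \eqref{eq:MTP} in the variables $(x,z)$ yields $\|A\|_2^2\le C\bar\rho\,\cost_2(\pi)$. The same bound holds with $x$ and $y$ exchanged. Consequently
\[
V:=\int(F_{x,y}-F_{y,x})\,d\pi(x,y)
\]
converges absolutely almost everywhere and has the required norm. Since $\dv(F_{x,y}-F_{y,x})=\delta_x-\delta_y$, Fubini's theorem gives $\dv V=1-\X_1$. \qed

\section{Energy and number variance: proof of Theorem \ref{th:HU}}\label{sec:HU}
Here $d=2$. The spectral criterion for the existence of a stationary field is due to Sodin, Wennman and Yakir \cite{SWY}, and its comparison with $\Sigma$ is due to \cite{HL}. We reprove both, the first by the resolvent approximation familiar from homogenization.

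\subsection{A spectral formula for the energy}
Let $Q:=\E[\X(B_1)^2]$. Take $\psi\in C_c^\infty$ with $\psi\ge\mathbf 1_{B_2}$. If $\dv V=1-\X_\eta$, then $\X(B_1)\le\int\psi\X_\eta=\int\psi+\int\nabla\psi\cdot V$. Therefore
\begin{equation}\label{eq:Q}
Q\le C(\Coul_\eta(\X)+1),\qquad\text{and also}\qquad Q=\pi\sigma(1)+\pi^2 .
\end{equation}
If $Q=\infty$, then $\Coul_\eta(\X)$ and $\Sigma$ are both infinite, so we assume $Q<\infty$. The process then has a spectral measure $S$ \cite[Ch.~8]{DVJ}: for bounded compactly supported $f$,
\[
\Var\Big[\int f\,d\X\Big]=\int|\hat f|^2\,dS,\qquad \hat f(k):=\int e^{-2\pi ik\cdot x}f(x)\,dx .
\]

\begin{lemma}\label{lem:spectral}
We have $\Coul_\eta(\X)=\int|\hat\chi_\eta(k)|^2|k|^{-2}\,dS(k)$, where an atom at $0$ contributes $+\infty$.
\end{lemma}

\begin{proof}
The centred stationary field $g:=\X_\eta-1$ has the finite spectral measure $\nu:=|\hat\chi_\eta|^2S$. By \eqref{eq:CoulV}, we must show that $\inf\|V\|_2^2=I:=\int(4\pi^2|k|^2)^{-1}d\nu$. Let $u_\eps$ be the convolution of $g$ with the Schwartz function whose Fourier transform is
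\[
a_\eps(k):=\frac{e^{-\eps|k|^2}}{\eps+4\pi^2|k|^2}.
\]
Then $I_\eps:=\E\int_\La gu_\eps=\int a_\eps\,d\nu$ is finite and increases to $I$ as $\eps\downarrow0$. Also $\|\nabla u_\eps\|_2^2=\int4\pi^2|k|^2a_\eps^2\,d\nu\le I_\eps$.

Suppose that $\dv V=-g$ and $\|V\|_2<\infty$. Test this equation against $\psi u_\eps$, where $\psi\in C_c^\infty$ has integral $1$, and take expectations. The term containing $\nabla\psi$ vanishes by stationarity, which leaves $I_\eps=\E\int_\La V\cdot\nabla u_\eps\le\|V\|_2I_\eps^{1/2}$. Thus $I\le\|V\|_2^2$.

Conversely, suppose that $I<\infty$, so that $\nu(\{0\})=0$. By dominated convergence in $k$, the family $\nabla u_\eps$ is Cauchy for $\|\cdot\|_2$, and $\|\Delta u_\eps+g\|_2\to0$. Its limit $V$ is jointly stationary with $\X$, and satisfies $\dv V=-g$ and $\|V\|_2^2\le I$.
\end{proof}

\subsection{Comparison with the dyadic sum}
Put $L:=\int_{|k|\le1/6}|k|^{-2}\,dS$. We have $|\hat\chi_\eta|\le1$ everywhere, and $\hat\chi_\eta\ge\cos(\pi/3)=\frac12$ on $B_{1/6}$. Also $\nu(\R^2)\le\|\chi_\eta\|_\infty^2Q$. So Lemma \ref{lem:spectral} gives
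\begin{equation}\label{eq:CoulL}
L/4\le\Coul_\eta(\X)\le L+C_\eta Q .
\end{equation}
The choice $f(x)=\chi(x)e^{2\pi ib\cdot x}$ shows that $S(B_{1/6}(b))\le CQ$ for every $b\in\R^2$. Hence $\int_{|k|>1/6}|k|^{-3}dS\le CQ$. The choice $f=\mathbf 1_{B_r}$ gives
\begin{equation}\label{eq:sigma}
\sigma(r)=\int\frac{J_1(2\pi r|k|)^2}{\pi|k|^2}\,dS(k),
\end{equation}
where the integrand equals $\pi r^2$ at $k=0$. The Bessel function satisfies $J_1(t)^2\le C\min(t^2,t^{-1})$, and it has no zero in $[\pi/6,\pi/3]$. Thus $\sum_{n\ge0}J_1(2\pi2^n|k|)^2$ lies between $c$ and $C$ for $0<|k|\le1/6$, and is at most $C/|k|$ for $|k|>1/6$. It follows that
\begin{equation}\label{eq:SigmaL}
cL\le\Sigma\le C(L+Q).
\end{equation}
Both inequalities of the theorem follow from \eqref{eq:Q}, \eqref{eq:CoulL} and \eqref{eq:SigmaL}. Finally, if $L<\infty$, then $\sigma(r)\to0$ by dominated convergence in \eqref{eq:sigma}. \qed

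\section{Two counter-examples: proof of Theorem \ref{th:counter}}\label{sec:counter}
As in \cite{HL}, both examples are mixtures of simple blocks. Our blocks are periodic configurations of intensity $1$, shifted uniformly over a period cell. If $\gamma(k)$ are the Fourier coefficients of such a configuration, its spectral measure is $\sum_{k\ne0}|\gamma(k)|^2\delta_k$. Since all blocks have the same intensity, $S$ and $\sigma$ are averaged under mixing.

\subsection{Finite distance and infinite energy}
This example is taken from \cite{HL}. For $N\ge8$, place $N^2$ points at each site of $N\Z^2$. Sending each square cell to its centre gives $\cost_2\le N^2$. Here $\gamma=1$ on $N^{-1}\Z^2$, so $L\ge cN^2\log N$. Choose $N=2^j$, $j\ge3$, with probability proportional to $4^{-j}j^{-2}$. The mixture has finite cost and $L=\infty$, so $\pC$ fails by \eqref{eq:Q} and \eqref{eq:CoulL}.

\subsection{Hyperuniformity and infinite distance}
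The example in \cite{HL} relies on a lower bound for random matching. The following one needs only an explicit test function. Let $N$ be odd and let $1\le a\le N/6$ be an integer. Form $Y$ from $\Z^2$ by moving each column $\{i\}\times\Z$ with $i\in\{1,\dots,a\}+N\Z$ a distance $N/2$ to the right.

The Fourier coefficients live on $N^{-1}\Z\times\Z$ and satisfy $|\gamma(k)|\le\mathbf 1_{\Z^2}(k)+2a/N$. By \eqref{eq:sigma}, for $r\ge1$,
\begin{equation}\label{eq:block}
\sigma(r)\le\frac Cr+\frac{Ca^2}{N^2}\sum_{k\ne0}\min\Big(r^2,\frac1{r|k|^3}\Big)
\le\frac Cr+Ca^2\min\Big(\frac rN,\frac Nr\Big).
\end{equation}
Indeed, the terms with $k_2\ne0$ add up to at most $CN/r$, and those with $k_2=0$ to at most $C\min(Nr,N^3/r)$.

The function $f(x)=\frac N{2\pi}(1-\cos(2\pi x_1/N))$ is nonnegative and $1$-Lipschitz. Its integral against $Y-\Leb$, per unit area, is $\frac1\pi\sum_{i=1}^a\cos(2\pi i/N)\ge a/(2\pi)$. Put $f_n:=\min(f,\mathrm{dist}(\cdot,\La_n^c))$. For any coupling $q$ of $Y$ and $\Leb$,
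\[
\int_{\La_n\times\R^2}|x-y|\,dq\ge\int f_n\,dY-\int f_n\,d\Leb\ge\frac{a}{2\pi}\,n^2-O_N(n).
\]
The same holds for every translate of $Y$.

Now choose $(N,a)=(3^{j+1},\lfloor\sqrt j\rfloor)$, $j\ge1$, with probability proportional to $j^{-3/2}$. By \eqref{eq:defW}, the mixture satisfies $\Wass_1\ge c\sum_j j^{-1}=\infty$. By \eqref{eq:block}, it satisfies
\[
\sigma(r)\le\frac Cr+C\sum_{j\ge1}j^{-1/2}\min\big(r3^{-j},\,3^j/r\big)\longrightarrow0\qquad(r\to\infty),
\]
so it is hyperuniform. \qed

\end{document}
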